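# A short proof of the scaling theorem for a polymer in a multi-interface medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caravenna and Pétrélis determined the scaling behaviour of a simple random walk of length $N$ that is rewarded for each visit to $T_N\mathbb Z$. They found three regimes, with a transition at $T_N$ of order $\log N$. We give a short, self-contained proof of their theorem, including its constants. All three regimes follow by substitution into one formula for the characteristic function of the endpoint. We derive this formula from the spectral theorem for a $T_N\times T_N$ Hermitian matrix, without renewal theory. It also determines the law of the endpoint up to a vanishing error in total variation.

## 1. Introduction

### 1.1 The theorem

Let $(S_n)$ be the simple symmetric random walk on $\mathbb Z$ started at $0$, with law $P$ and expectation $E$. For an even integer $T\ge2$ and $\delta\in\mathbb R$, define the polymer measure $\mathbf P_N^T$ by

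$$
\frac{d\mathbf P_N^T}{dP}=\frac{e^{H_N}}{E[e^{H_N}]},\qquad H_N=\delta\sum_{n=1}^N\mathbf 1_{\{S_n\in T\mathbb Z\}}.
$$

Write $\mathbf E_N^T$ for its expectation. Except in Section 4.2, $\delta>0$ is fixed. Put

$$
c=\frac\delta2+\log\sqrt{2-e^{-\delta}},\qquad C=(1-e^{-\delta})\sqrt{\frac{2e^\delta}{2-e^{-\delta}}}.
$$

These are the constants $c_\delta$ and $C_\delta$ of [1]. Since $e^{2c}=2e^\delta-1$, they satisfy

$$
\tanh c=1-e^{-\delta},\qquad C^2=2\sinh^2c .
$$

Let $Y_\rho$ be the position of a simple random walk after an independent Poisson number of steps with mean $\rho$. Then $E[e^{iuY_\rho}]=e^{-\rho(1-\cos u)}$ and $E[Y_\rho^2]=\rho$.

**Theorem 1** (Caravenna and Pétrélis [1, Theorem 2]). *Let $\delta>0$, let $T_N\to\infty$ be even integers, and put $\Delta_N=T_N-c^{-1}\log N$. Under $\mathbf P_N^{T_N}$ the following hold.*

*(i) If $\Delta_N\to-\infty$, then*
$$\frac{S_N}{C\,e^{-cT_N/2}\,T_N\sqrt N}\Longrightarrow\mathcal N(0,1).$$

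*(ii) If $\Delta_N\to\zeta\in\mathbb R$ along a subsequence, then along that subsequence $S_N/T_N\Longrightarrow Y_\rho$, where $\rho=C^2e^{-c\zeta}$.*

*(iii) If $\Delta_N\to+\infty$, then $\lim_{L\to\infty}\sup_N\mathbf P_N^{T_N}(|S_N|>L)=0$.*

### 1.2 Previous work

The only proof of Theorem 1 that I know of is the original one, in Sections 2–5 and the appendix of [1]. It represents the contacts with the interfaces as a conditioned renewal process whose law depends on $N$. It uses a uniform renewal theorem, the Berry–Esseen theorem, a random time change and explicit exit-time distributions. Each regime has its own argument, and each argument passes from the renewal process to its conditioned version and then to the polymer. The later papers of Caravenna and Pétrélis [2] and Angot [3] treat repulsive interfaces, also by renewal theory.

### 1.3 What is new

We replace that proof by a single estimate. Let $\xi_N$ be an integer-valued random variable with

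$$
P(\xi_N=y)\ \propto\ e^{-c|y|}\,\mathbf 1_{\{y\equiv N\ (\mathrm{mod}\ 2)\}},
$$

and let $\chi_N(t)=E[e^{it\xi_N}]$. This law depends on $N$ only through its parity.

**Theorem 2.** *Let $\delta>0$. There are $\gamma>0$ and $T_0$, depending only on $\delta$, such that for all even $T\ge T_0$, all $N\ge T/2$ and all $t\in\mathbb R$,*

$$
\mathbf E_N^T[e^{itS_N}]=\chi_N(t)\,e^{-s}+O\big(e^{-cT/2}e^{-s/2}+e^{-\gamma N}\big),\tag{1}
$$

*where*

$$
r=C^2Ne^{-cT},\qquad s=r\,(1-\cos tT).
$$

*The implied constant depends only on $\delta$.*

Section 2 proves Theorem 2, and Section 3 deduces Theorem 1 in a few lines. These two sections are the whole proof. Beyond calculus, they use only the finite-dimensional spectral theorem and Lévy's continuity theorem.

Formula (1) also gives more than Theorem 1. It identifies the limit laws in regime (iii), which [1] omits. It shows that in every regime $S_N$ is close in total variation to $TY_r+\xi_N$ (Section 4.1). For completeness, Section 4.2 recovers the other theorem of [1], the formula for the free energy.

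The ingredients are classical. Quasi-periodic eigenfunctions built from translates of one bound state go back to Bloch [4]. Equation (3) below is a lattice version of the Kronig–Penney relation [5]. Reading limit laws off the leading eigenvalue of a Fourier-twisted transfer operator is Nagaev's method [6]. Band theory has also been applied to polymers in periodic potentials in the physics literature; see, for example, [7].

What makes the method short here is that uniformity in $T$ is almost automatic. The reward acts at only one site per period. By the dimension count behind Cauchy's interlacing theorem, all but two eigenvalues therefore lie in $[-1,1]$, whatever $T$ is.

## 2. Proof of Theorem 2

Throughout this section $T$ is large, $\eta=e^{-cT/2}$, and all implied constants depend only on $\delta$. Note that $Te^{-cT}=O(\eta)$.

Let $w(x)=e^\delta$ for $x\in T\mathbb Z$ and $w(x)=1$ otherwise. For $f:\mathbb Z\to\mathbb C$ define

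$$
Mf(x)=\tfrac12\big(f(x-1)+f(x+1)\big),\qquad Kf=w\cdot Mf .
$$

By the Markov property, $K^Nf(0)=E[w(S_0)\cdots w(S_{N-1})f(S_N)]$. Hence

$$
Z(t):=E\big[e^{H_N}e^{itS_N}\big]=e^{-\delta}K^Ng(0),\qquad\text{where } g(x)=w(x)e^{itx}.\tag{2}
$$

The characteristic function in (1) is $Z(t)/Z(0)$.

### Step 1. At most two eigenvalues lie outside $[-1,1]$

The function $g$ belongs to the $T$-dimensional space

$$
V_t=\{f:\ f(x+T)=e^{itT}f(x)\text{ for all }x\in\mathbb Z\},
$$

which $K$ preserves. Let $I=\mathbb Z\cap(-T/2,T/2]$, and give $V_t$ the inner product

$$
\langle f,h\rangle=\sum_{x\in I}\frac{f(x)\overline{h(x)}}{w(x)} .
$$

For $f,h\in V_t$ the product $f(x-1)\overline{h(x)}$ is $T$-periodic. Shifting the summation index therefore gives

$$
\langle Kf,h\rangle=\frac12\sum_{x\in I}\Big(f(x)\overline{h(x+1)}+f(x+1)\overline{h(x)}\Big).
$$

So $K$ is self-adjoint on $V_t$, and $|\langle Kf,f\rangle|\le\sum_{x\in I}|f(x)|^2$. In particular,

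$$
|\langle Kf,f\rangle|\le\|f\|^2\qquad\text{whenever } f(0)=0 .
$$

Every two-dimensional subspace contains a nonzero $f$ with $f(0)=0$. Hence, counting multiplicity, *$K$ has at most one eigenvalue above $1$ and at most one below $-1$ on $V_t$.*

### Step 2. The two exceptional eigenvalues

For $\mu>0$ define $\psi\in V_t$ by

$$
\psi(x)=\sum_{k\in\mathbb Z}e^{itkT}e^{-\mu|x-kT|}.
$$

Summing two geometric series gives

$$
\psi(0)=\frac{\sinh\mu T}{\cosh\mu T-\cos tT}.
$$

We have $Me^{-\mu|\cdot|}=(\cosh\mu)\,e^{-\mu|\cdot|}-(\sinh\mu)\mathbf 1_{\{0\}}$. So the equation $K\psi=(\cosh\mu)\psi$ holds at every point outside $T\mathbb Z$. It holds at $0$, and hence on all of $T\mathbb Z$, exactly when

$$
e^\delta\big(\psi(0)\cosh\mu-\sinh\mu\big)=\psi(0)\cosh\mu .
$$

Since $1-e^{-\delta}=\tanh c$, this says that $\psi(0)\tanh c=\tanh\mu$, that is,

$$
\cos tT=D(\mu):=\cosh\mu T-\frac{\tanh c}{\tanh\mu}\,\sinh\mu T.\tag{3}
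$$

We solve (3) near $\mu=c$. Put $\varepsilon=e^{-cT}\sinh2c$ and $J=[c-2\varepsilon,c+2\varepsilon]$. For $\mu\in J$ we have $e^{\mu T}=e^{cT}+O(T)$ and $\tanh c/\tanh\mu=1+O(e^{-cT})$. In the derivative

$$
D'(\mu)=\frac{\tanh c}{\sinh^2\mu}\,\sinh\mu T+T\Big(\sinh\mu T-\frac{\tanh c}{\tanh\mu}\cosh\mu T\Big),
$$

the first term is therefore $e^{cT}/\sinh 2c+O(T)$, and the second is $O(T)$. Thus

$$
D'(\mu)=\frac{1+O(\eta)}{\varepsilon}\qquad\text{on }J .
$$

As $D(c)=e^{-cT}$, the function $D$ increases on $J$ from $-2+O(\eta)$ to $2+O(\eta)$. So for every $t$, equation (3) has a unique solution $\mu_t\in J$.

From now on $\psi$ is taken with $\mu=\mu_t$. It is an eigenfunction with eigenvalue

$$
\lambda_t=\cosh\mu_t\ \ge\ \cosh(c/2)>1 .
$$

Because $T$ is even, $\tilde\psi(x)=(-1)^x\psi(x)$ also lies in $V_t$. It is an eigenfunction with eigenvalue $-\lambda_t$. By Step 1, all other eigenvalues lie in $[-1,1]$.

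On $J$, the ratio of the derivatives of $\log\cosh\mu$ and $D(\mu)$ is

$$
\frac{\tanh\mu}{D'(\mu)}=(1+O(\eta))\,\varepsilon\tanh c=(1+O(\eta))\,C^2e^{-cT}.
$$

Also $D(\mu_0)-D(\mu_t)=1-\cos tT$. Cauchy's mean value theorem then gives $N\log(\lambda_0/\lambda_t)=(1+O(\eta))\,s$. For $s\ge0$ and $|v|\le\frac14$ we have $|e^{-(1+v)s}-e^{-s}|\le|v|\,s\,e^{-3s/4}$. Therefore

$$
(\lambda_t/\lambda_0)^N=e^{-s}+O(\eta e^{-s/2}).\tag{4}
$$

### Step 3. Expanding in eigenfunctions

Write $g$ as the sum of its orthogonal projections on $\psi$ and $\tilde\psi$ and a remainder $g^\perp$. By the spectral theorem, $g^\perp$ is a combination of orthogonal eigenvectors with eigenvalues in $[-1,1]$. Hence

$$
|K^Ng^\perp(0)|\le e^{\delta/2}\|K^Ng^\perp\|\le e^{\delta/2}\|g\|=O(\sqrt T).
$$

The functions $\psi$ and $\tilde\psi$ have the same norm and the same value at $0$. So (2) becomes

$$
Z(t)=\lambda_t^N\,\frac{e^{-\delta}\psi(0)}{\|\psi\|^2}\,\big\langle g,\ \psi+(-1)^N\tilde\psi\big\rangle+O(\sqrt T).\tag{5}
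$$

With congruences taken modulo $2$, the substitution $y=x-kT$ gives

$$
\big\langle g,\ \psi+(-1)^N\tilde\psi\big\rangle
=2\sum_{\substack{x\in I\\ x\equiv N}}\ \sum_{k\in\mathbb Z}e^{it(x-kT)}e^{-\mu_t|x-kT|}
=2\sum_{y\equiv N}e^{ity}e^{-\mu_t|y|}.
$$

Since $|\mu_t-c|\le2\varepsilon$, we have $\sum_y|e^{-\mu_t|y|}-e^{-c|y|}|=O(\varepsilon)$. Replacing $\mu_t$ by $c$ in the last sum therefore costs $O(\eta)$.

For $x\in I$ we have $|x-kT|\ge(|k|-\frac12)T$, so the terms with $k\neq0$ contribute $O(\eta)$ to $\psi(x)$. Thus $\psi(x)=e^{-c|x|}+O(\eta)$ on $I$. Using $T\eta^2=O(\eta)$, we get

$$
\psi(0)=1+O(\eta),\qquad\|\psi\|^2=b+O(\eta),\qquad\text{where } b=e^{-\delta}+2\sum_{x\ge1}e^{-2cx}.
$$

Substituting in (5),

$$
Z(t)=B_N\lambda_t^N\big(\chi_N(t)+O(\eta)\big)+O(\sqrt T),\tag{6}
$$

where $B_N=2e^{-\delta}b^{-1}\sum_{y\equiv N}e^{-c|y|}$ is positive and depends only on $\delta$ and the parity of $N$.

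Finally, $T\le2N$ and $\lambda_0\ge\cosh(c/2)$ give $\sqrt T\lambda_0^{-N}=O(e^{-\gamma N})$ with $\gamma=\frac12\log\cosh(c/2)$. By (4) and (6),

$$
\frac{Z(t)}{B_N\lambda_0^N}=\chi_N(t)e^{-s}+O\big(\eta e^{-s/2}+e^{-\gamma N}\big).
$$

At $t=0$ the right side is $1+O(\eta+e^{-\gamma N})$. Dividing by it proves (1). $\qquad\blacksquare$

## 3. Proof of Theorem 1

We may assume $T_N\le2N$. Indeed, $|S_n|\le N$ for $n\le N$, so replacing $T_N$ by $\min(T_N,2N)$ does not change the polymer measure. In (i) and (ii) this replacement affects only finitely many of the relevant $N$. In (iii) it preserves the hypothesis.

Write $T=T_N$ and note that $r=C^2e^{-c\Delta_N}$. By Theorem 2, uniformly in $t$,

$$
\mathbf E_N^T[e^{itS_N}]=\chi_N(t)\,e^{-r(1-\cos tT)}+o(1).
$$

There are only two distinct functions $\chi_N$, so $\chi_N(t)\to1$ as $t\to0$, uniformly in $N$. In each case below we fix $u\in\mathbb R$ and apply Lévy's continuity theorem.

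**(i)** Here $r\to\infty$. Take $t=u/(T\sqrt r)\to0$. Then $r(1-\cos tT)\to u^2/2$, so $S_N/(T\sqrt r)\Longrightarrow\mathcal N(0,1)$. This is the claim, because $T\sqrt r=Ce^{-cT/2}T\sqrt N$.

**(ii)** Here $r\to\rho$ along the subsequence. Take $t=u/T\to0$. The characteristic function tends to $e^{-\rho(1-\cos u)}$, so $S_N/T\Longrightarrow Y_\rho$.

**(iii)** Here $r\to0$. Take $t=u$. Then $S_N\Longrightarrow\xi_2$ along even $N$, and $S_N\Longrightarrow\xi_1$ along odd $N$. In particular, the whole sequence is tight. $\qquad\blacksquare$

## 4. Two supplements

Neither result in this section is needed for Theorem 1.

### 4.1 The endpoint law in total variation

**Corollary 3.** *Let $\delta>0$ and let $T=T_N\to\infty$ at any speed. Put $r=C^2Ne^{-cT}$ and $X_N=TY_r+\xi_N$, with $Y_r$ and $\xi_N$ independent. Then the total variation distance between the law of $S_N$ under $\mathbf P_N^T$ and the law of $X_N$ tends to $0$.*

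In words, the endpoint selects an interface by a continuous-time simple random walk, and its offset from that interface is asymptotically independent and two-sided geometric.

*Proof.* For every $T\ge2N$ the polymer measure is the same, and $P(X_N\ne\xi_N)\le C^2Ne^{-2cN}\to0$. So we may again assume $T\le2N$.

Let $p$ and $q$ be the mass functions of $S_N$ and $X_N$. The characteristic function of $X_N$ is exactly $\chi_N(t)e^{-s}$. Moreover,

$$
\int_{-\pi}^\pi e^{-r(1-\cos tT)}\,dt=\int_{-\pi}^\pi e^{-r(1-\cos\theta)}\,d\theta=O\big((1+r)^{-1/2}\big).
$$

Parseval's identity and (1) therefore give

$$
\|p-q\|_{\ell^2}=O\big(e^{-cT/2}(1+r)^{-1/4}+e^{-\gamma N}\big).
$$

Let $L=T^2\sqrt{1+r}$, and note that $E[X_N^2]=T^2r+O(1)$. By the Cauchy–Schwarz and Chebyshev inequalities, the total variation distance is

$$
\begin{aligned}
\sum_x\big(q(x)-p(x)\big)_+&\le P(|X_N|>L)+\sqrt{2L+1}\,\|p-q\|_{\ell^2}\\
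&=O\big(T^{-2}+Te^{-cT/2}+T(1+r)^{1/4}e^{-\gamma N}\big).
\end{aligned}
$$

This tends to $0$, because $T\to\infty$, $T\le2N$ and $r=O(N)$. $\qquad\blacksquare$

### 4.2 The free energy

Now let $\delta\in\mathbb R$ be arbitrary. Identity (2) still holds. Let $\tau=\inf\{n\ge1:S_n\in T\mathbb Z\}$.

**Proposition 4** ([1, Theorem 1 and (1.11)]). *If $T_N\to T_\infty\in2\mathbb N\cup\{\infty\}$, then $\phi=\lim_N N^{-1}\log E[e^{H_N}]$ exists.*

*(a) If $T_\infty=T<\infty$, then $\phi$ is the unique solution of $E[e^{-\phi\tau}]=e^{-\delta}$, and it is analytic in $\delta\in\mathbb R$.*

*(b) If $T_\infty=\infty$, then $\phi=\big(\frac\delta2-\log\sqrt{2-e^{-\delta}}\big)$ for $\delta>0$, and $\phi=0$ for $\delta\le0$. In particular, $\phi$ is analytic except at $\delta=0$.*

*Proof.* (a) Eventually $T_N=T$. On $V_0$, the operator $K$ is an irreducible nonnegative matrix indexed by $\mathbb Z/T\mathbb Z$. By the Perron–Frobenius theorem it has an algebraically simple eigenvalue $\lambda>0$ with a strictly positive eigenvector $h$. Being simple, $\lambda$ is analytic in $\delta$. Since $w$ lies between two positive multiples of $h$, (2) gives $\phi=\log\lambda$.

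Consider the finite irreducible Markov chain with transition probabilities $K(x,y)h(y)/(\lambda h(x))$. Started at $0$, it first returns to $0$ at time $n$ with probability $e^\delta\lambda^{-n}P(\tau=n)$. By recurrence these probabilities sum to $1$, which is the stated equation. The solution is unique because the Laplace transform of $\tau$ is strictly decreasing where it is finite.

(b) As before, assume $T=T_N\le2N$. If $\delta>0$, then (6) at $t=0$ gives

$$
\phi=\log\cosh c=\frac\delta2-\log\sqrt{2-e^{-\delta}} .
$$

If $\delta\le0$, the function $f(x)=|\sin(\pi x/T)|$ satisfies $f\le w$ and $Kf\ge\cos(\pi/T)f$. So (2) gives

$$
1\ge E[e^{H_N}]\ge (MK^{N-1}f)(0)\ge\cos^{N-1}(\pi/T)\,\sin(\pi/T).
$$

The right side is $e^{-o(N)}$, so $\phi=0$. $\qquad\blacksquare$

## References

1. F. Caravenna and N. Pétrélis, *A polymer in a multi-interface medium*, Ann. Appl. Probab. **19** (2009), 1803–1839. arXiv:0712.3426.
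2. F. Caravenna and N. Pétrélis, *Depinning of a polymer in a multi-interface medium*, Electron. J. Probab. **14** (2009), 2038–2067. arXiv:0901.2902.
3. E. Angot, *Polymer in a multi-interface medium with weak repulsion*, arXiv:2310.02009.
4. F. Bloch, *Über die Quantenmechanik der Elektronen in Kristallgittern*, Z. Phys. **52** (1929), 555–600.
5. R. de L. Kronig and W. G. Penney, *Quantum mechanics of electrons in crystal lattices*, Proc. Roy. Soc. London A **130** (1931), 499–513.
6. S. V. Nagaev, *Some limit theorems for stationary Markov chains*, Theory Probab. Appl. **2** (1957), 378–406.
7. S. Stepanow and A. A. Fedorenko, *Adsorption of a Gaussian polymer in a periodic surface potential*, Europhys. Lett. **58** (2002), 368–374.
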